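# A short entropy proof of the optimal Novikov criteria with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokol determined the optimal constants in Novikov's criterion for local martingales with jumps bounded below, for both the predictable and the optional quadratic variation. We give one short proof of both theorems, using only textbook stochastic calculus. Sufficiency follows from the de la Vallée-Poussin criterion, applied under the measure weighted by the integrable exponential in Novikov's condition. Optimality follows from two pointwise comparisons with a single likelihood ratio. The argument also reproves the Lépingle–Mémin criteria and determines all admissible mixtures of the two quadratic variations.

## 1. Introduction

Filtrations satisfy the usual conditions and local martingales are càdlàg. For $a\ge-1$, let $\mathcal M_a$ be the class of local martingales $M$, on any filtered probability space, such that $M_0=0$ and every nonzero jump of $M$ is at least $a$. Write $M=M^c+M^d$ for the decomposition into continuous and purely discontinuous parts. Thus $[M^c]=\langle M^c\rangle$ and $[M^d]=\sum(\Delta M)^2$.

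The stochastic exponential
$$
Z_t=\mathcal E(M)_t=e^{M_t-\frac12[M^c]_t}\prod_{0<s\le t}(1+\Delta M_s)e^{-\Delta M_s}
$$
solves $Z=1+\int Z_-\,dM$ and is a nonnegative local martingale. The question is when it is a uniformly integrable (UI) martingale.

With the convention $0\log0=0$, define for $x\ge-1$
$$
h(x)=(1+x)\log(1+x)-x,\qquad \alpha(x)=\int_0^1\frac{1-s}{1+sx}\,ds .
$$
The integrand lies in $[0,1]$ and is continuous and strictly decreasing in $x$ for $0<s<1$. So $\alpha$ is continuous and strictly decreasing, with $\alpha(-1)=1$ and $\alpha(0)=\frac12$. Since $h(0)=h'(0)=0$ and $h''(x)=1/(1+x)$, Taylor's formula gives
$$
h(x)=\alpha(x)\,x^2 ,
$$
and this also holds at $x=-1$.

### The theorem

For constants $c,p,q\ge0$, put
$$
A=c\,[M^c]+p\,\langle M^d\rangle+q\,[M^d].
$$
If $p>0$, we consider only locally square integrable $M$. If $p=0$, the middle term is omitted and there is no such restriction.

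**Theorem.** *Let $a\ge-1$ and $c,p,q\ge 0$. The implication*
$$
Ee^{A_\infty}<\infty\quad\Longrightarrow\quad \mathcal E(M)\text{ is a UI martingale}
$$
*holds for all $M\in\mathcal M_a$ if and only if*
$$
c\ge\tfrac12\qquad\text{and}\qquad p+(1+a)\,q\ge\alpha(a).\tag{1}
$$
*If (1) fails, there is a counterexample with bounded jumps.*

This contains the main results of Sokol [10], numbered here as in the arXiv version.

- **Theorem 2.4** is the case $q=0$. Integrability of $\exp(\frac12\langle M^c\rangle_\infty+\alpha(a)\langle M^d\rangle_\infty)$ suffices, and neither coefficient can be reduced.
- **Theorem 2.5** is the case $p=0$. For $a>-1$ and $\beta(a)=\alpha(a)/(1+a)$, integrability of $\exp(\frac12[M^c]_\infty+\beta(a)[M^d]_\infty)$ suffices, and neither coefficient can be reduced. For $a=-1$ no coefficient works, since (1) would require $0\ge1$.
- **Corollary 2.6** is the case $c=\frac12$ with $(p,q)=(\frac12,0)$ or $(0,\frac12)$. Here (1) holds exactly when $a\ge0$. So Novikov's criterion holds verbatim for nonnegative jumps, and fails under any negative lower bound on the jumps.

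### Previous results and proofs

Novikov [7] proved the continuous case and the optimality of $\frac12$. Protter and Shimbo [8] gave the predictable criterion for $a=-1$.

For sufficiency, Sokol [10] quotes two theorems of Lépingle and Mémin [6, Theorems III.1 and III.7], which contain all the difficulty of that direction. They are stated and reproved in Section 4. The simplest existing proofs of such criteria that I know follow one of two routes.

- **Hölder's inequality.** One first proves the criterion with a larger constant, applies that result to a family of auxiliary exponentials, and passes to the limit with a second Hölder estimate. Krylov [4] does this for continuous martingales. Sokol [11] does it for nonnegative jumps, including mixtures with $a=0$ and $p+q=\frac12$. With jumps, the proof needs auxiliary compensated martingales and several multi-parameter inequalities.
- **The Föllmer measure.** Ruf [9] and Larsson and Ruf [5] pass to a measure under which $Z$ may explode, and then exclude explosion. With jumps, this uses a path-space embedding and convergence theorems for local supermartingales on stochastic intervals.

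Both routes also give refinements of Novikov's condition that we do not address.

For optimality, Sokol [10] stops a compensated Poisson process when it crosses a line. He treats the two signs of $a$ and the two quadratic variations separately. For $a<0$, the proof requires an asymptotic analysis in a second parameter.

### What is new

The main new step is Lemma 1, which reaches the critical constants directly. It needs no preliminary weaker criterion, no auxiliary exponentials and no Föllmer measure.

Its ingredients are familiar. Proving the martingale property by bounding $E[Z_\tau\log Z_\tau]$ is a standard method; see Klebaner and Liptser [3]. The identity in Lemma 2 is also known; see, for example, the proof of Lemma 1 in Chikvinidze [1]. But this entropy can be unbounded under Novikov's condition (Section 4). Our observation is that the entropy relative to the finite measure $e^{A_\infty}\,dP$ is always at most zero, and that this is enough. The weighting is the one in the Gibbs variational principle. I have not seen it used for these criteria.

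For optimality we keep the line-crossing examples of Novikov and Sokol, but give a new verification. One two-line computation covers both signs of $a$ and both quadratic variations. The exact region (1) for mixtures with general $a$ is a by-product and also appears to be new.

### Standard facts used

Write $X\simeq Y$ if $X-Y$ is a local martingale starting at $0$. The following facts can be found in [2, Chapter I].

**(F1)** A nonnegative local martingale $Z$ with $Z_0=1$ is a supermartingale. Hence it has an a.s. limit $Z_\infty$, and $EZ_T\le1$ for every stopping time $T$. It is a UI martingale if and only if $EZ_\infty=1$.

**(F2)** The integral of a locally bounded predictable process with respect to a local martingale is a local martingale.

**(F3)** Semimartingales satisfy $d(XY)=X_-\,dY+Y_-\,dX+d[X,Y]$. Let $Z$ be a local martingale and $V$ an adapted càdlàg increasing process with $V_0=0$. Then [2, I.4.49]
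$$
ZV=\int V_-\,dZ+\int Z\,dV\simeq\int Z\,dV .
$$
If $V$ is predictable, and hence locally bounded, then also
$$
ZV=\int V\,dZ+\int Z_-\,dV\simeq\int Z_-\,dV .
$$

## 2. Sufficiency

**Lemma 1.** *Let $Z\ge0$ be a local martingale with $Z_0=1$, and let $\xi$ be a real random variable with $Ee^\xi<\infty$. Suppose there is a local martingale $U$ with $U_0=0$ such that, almost surely,*
$$
Z_t\log Z_t\le \xi Z_t+U_t\qquad\text{for all }t\ge0 .
$$
*Then $Z$ is a UI martingale.*

*Proof.* By localization, choose bounded stopping times $\tau_n\uparrow\infty$ with $EZ_{\tau_n}=1$ and $EU_{\tau_n}=0$. Define the finite measure $d\mu=e^\xi\,dP$ and put $Y_n=e^{-\xi}Z_{\tau_n}$. Then $\int Y_n\,d\mu=1$ and
$$
\int Y_n\log Y_n\,d\mu=E\big[Z_{\tau_n}\log Z_{\tau_n}-\xi Z_{\tau_n}\big]\le EU_{\tau_n}=0 .
$$
Since $y\log y\ge-1$, it follows that $\int_{\{Y_n>K\}}Y_n\,d\mu\le\mu(\Omega)/\log K$ for $K>1$. So $(Y_n)$ is uniformly integrable under $\mu$. It converges a.e. to $e^{-\xi}Z_\infty$, and therefore
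$$
EZ_\infty=\int e^{-\xi}Z_\infty\,d\mu=\lim_n\int Y_n\,d\mu=1 .
$$
Now apply (F1). ∎

The next lemma is Itô's formula for $z\log z$. We derive it from the product rule so that jumps of size $-1$ are covered.

**Lemma 2.** *Let $M\in\mathcal M_{-1}$, $Z=\mathcal E(M)$ and $H=\frac12[M^c]+\sum h(\Delta M)$. Then*
$$
Z\log Z\simeq\int Z_-\,dH .
$$

*Proof.* Put $\ell(x)=\log(1+x)$ for $x>-1$ and $\ell(-1)=0$. Then $h(x)=(1+x)\ell(x)-x$ for all $x\ge-1$. Since $\ell(x)-x=O(x^2)$ near $0$, the formula
$$
L=M-\tfrac12[M^c]+\sum\big(\ell(\Delta M)-\Delta M\big)
$$
defines a semimartingale. We have $Z=e^L$ before the first jump of $M$ of size $-1$, and $Z=0$ from that jump on. Hence $Z\log Z=ZL$ at all times.

Since $[M,L]=[M^c]+\sum\Delta M\,\ell(\Delta M)$, we have $L+[M,L]=M+H$. Using $dZ=Z_-\,dM$, (F3) and (F2), we get
$$
ZL=\int L_-\,dZ+\int Z_-\,d\big(L+[M,L]\big)\simeq\int Z_-\,dH .\qquad∎
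$$

**Proof of sufficiency.** Assume (1), and let $M\in\mathcal M_a$ satisfy $Ee^{A_\infty}<\infty$. Every nonzero jump $x=\Delta M_t$ is at least $a$, so
$$
\alpha(x)\le\alpha(a)\le p+(1+x)\,q .
$$
Multiplying by $Z_{t-}x^2$ and using $Z_t=Z_{t-}(1+x)$ gives
$$
Z_{t-}\,h(\Delta M_t)\le(pZ_{t-}+qZ_t)(\Delta M_t)^2 .
$$
Therefore, by Lemma 2,
$$
\begin{aligned}
Z\log Z\simeq\int Z_-\,dH
&\le c\int Z_-\,d[M^c]+p\int Z_-\,d[M^d]+q\int Z\,d[M^d]\\
&\simeq c\int Z_-\,d[M^c]+p\int Z_-\,d\langle M^d\rangle+q\int Z\,d[M^d]\\
&\simeq ZA\ \le\ ZA_\infty .
\end{aligned}
$$
The second line, needed only if $p>0$, is (F2) for the local martingale $[M^d]-\langle M^d\rangle$. The third line is (F3), since $[M^c]$ and $\langle M^d\rangle$ are predictable. Lemma 1 with $\xi=A_\infty$ shows that $Z$ is a UI martingale. ∎

## 3. Necessity

Suppose (1) fails. We construct $M\in\mathcal M_a$ with bounded jumps, a random variable $R>0$ with $ER\le1$, and a constant $C$ such that
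$$
A_\infty-\log R\le C,\qquad \log\mathcal E(M)_\infty-\log R\le-1 .\tag{2}
$$
Then $Ee^{A_\infty}\le e^C$ while $E\,\mathcal E(M)_\infty\le e^{-1}<1$. By (F1), $M$ is a counterexample.

### The case $p+(1+a)q<\alpha(a)$

Increasing $a$ slightly preserves this inequality and shrinks $\mathcal M_a$. So we may assume $a\notin\{-1,0\}$, and then $a^2(p+(1+a)q)<h(a)$. By continuity, there is $b$ strictly between $0$ and $a$ with
$$
a^2\big(p+(1+b)q\big)\le h(b).\tag{3}
$$
Let $N$ be a Poisson process of rate one, and put
$$
X_t=N_t-(1+b)t,\qquad \kappa=\log\frac{1+a}{1+b},\qquad T=\inf\{t\ge 0:\kappa X_t\le-1\}.
$$
The numbers $\kappa$ and $b$ have the same sign, so $\kappa X_t/t\to-\kappa b<0$ a.s. by the law of large numbers. Hence $T<\infty$ a.s. The jumps of $X$ have size one, so $-1-|\kappa|\le\kappa X_T\le-1$. In particular, $X_T$ is bounded.

For $x>-1$, the stochastic exponential of the martingale $x(N_t-t)$ is $(1+x)^{N_t}e^{-xt}$. Take
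$$
M_t=a\,(N_{t\wedge T}-t\wedge T),\qquad R=(1+b)^{N_T}e^{-bT}.
$$
All jumps of $M$ equal $a$, and $ER\le1$ by (F1). Moreover,
$$
M^c=0,\qquad \langle M\rangle_\infty=a^2T,\qquad [M]_\infty=a^2N_T,\qquad \mathcal E(M)_\infty=(1+a)^{N_T}e^{-aT}.
$$
Substituting $N_T=X_T+(1+b)T$ gives
$$
\begin{aligned}
A_\infty-\log R&=\big(a^2q-\log(1+b)\big)X_T+\big[a^2(p+(1+b)q)-h(b)\big]\,T,\\
\log\mathcal E(M)_\infty-\log R&=\kappa X_T+\big[(1+b)\kappa-(a-b)\big]\,T .
\end{aligned}
$$
The first square bracket is nonpositive by (3). The second is nonpositive by $\log u\le u-1$ with $u=(1+a)/(1+b)$. Since $X_T$ is bounded and $\kappa X_T\le-1$, this proves (2).

### The case $c<\frac12$

Choose $b\in(0,1)$ with $c\le b^2/2$. Let $W$ be a Brownian motion, put $X_t=W_t-bt$ and $\kappa=1-b$, and define $T$ as above. Then $T<\infty$ a.s. and $X_T=-1/\kappa$.

Take $M_t=W_{t\wedge T}$, which belongs to every $\mathcal M_a$, and $R=\exp(bW_T-b^2T/2)$. Again $ER\le1$ by (F1), and
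$$
A_\infty-\log R=-bX_T+\big(c-\tfrac12b^2\big)T,\qquad
\log\mathcal E(M)_\infty-\log R=\kappa X_T-\tfrac12\kappa^2T .
$$
So (2) holds with $C=b/\kappa$. This completes the proof of the Theorem. ∎

## 4. Remarks

Nothing in this section is needed for the Theorem.

**The Lépingle–Mémin criteria.** The two results of [6] used in [10] say that, for $M\in\mathcal M_{-1}$, the process $Z=\mathcal E(M)$ is a UI martingale in each of the following cases.

1. The process $H$ of Lemma 2 is locally integrable, and its compensator $B$ satisfies $Ee^{B_\infty}<\infty$.
2. We have $\Delta M>-1$, and $G=\frac12[M^c]+\sum h(\Delta M)/(1+\Delta M)$ satisfies $Ee^{G_\infty}<\infty$.

Both follow from Section 2. By Lemma 2, (F2) and (F3), we have respectively
$$
Z\log Z\simeq\int Z_-\,dB\simeq ZB,\qquad Z\log Z\simeq\int Z_-\,dH=\int Z\,dG\simeq ZG .
$$
Lemma 1 then applies with $\xi=B_\infty$ or $\xi=G_\infty$.

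**Why the weight is needed.** Let $M$ be a Brownian motion $W$ stopped at $T=\inf\{t:W_t-t=-1\}$. Then $Z_\infty=e^{T/2-1}$, so $Ee^{T/2}\le e$ and Novikov's condition holds. Under $dQ=Z_\infty\,dP$, Girsanov's theorem shows that $T$ has the law of the first time a Brownian motion hits $-1$. Hence
$$
E[Z_\infty\log Z_\infty]=E_Q[T/2-1]=\infty .
$$
So a bound on the unweighted entropy cannot prove even the continuous case at the critical constant.

**An estimate in [10].** In the arXiv version of [10], the proof of optimality for $a>0$ uses the inequality
$$
(1+b)\,\frac{\log(b/a)}{b/a-1}\le1+a\qquad(0<b<a).
$$
This inequality fails whenever $a\le1$. Indeed, with $x=b/a\in(0,1)$,
$$
\frac{\log x}{x-1}>\frac{2}{1+x},\qquad 2(1+ax)-(1+a)(1+x)=(1-a)(1-x)\ge0 .
$$
I have not compared this step with the journal version. The theorems of [10] are unaffected, since Section 3 does not use this estimate.
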